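\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mm}{\mathbin{/\!/}}
\DeclareMathOperator{\NSym}{NSym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{corollary}[equation]{Corollary}
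\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{question}{Question}

\title{The Cofiber of $\tau$ and Kilpotents in Motivic Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann and Hahn asked whether a normed motivic spectrum in which $\tau$ is nilpotent must be zero. We show that the answer is no, and that the cofiber of $\tau$ is itself a counterexample: over $\CC$ and at every prime, each $C\tau^j$ has a unique normed structure. This refines the $E_\infty$-structure found by Gheorghe. Likewise, mod $p$ Milnor $K$-theory is a normed spectrum over algebraically closed fields of characteristic different from $p$. We also prove a nilpotence theorem in characteristic $p$: algebraic cobordism detects the vanishing of $p$-local normed spectra, although motivic cohomology does not. Both arguments involve analogues of the multiplicative translates that Chan and Spitz used to study nilpotence in Tambara functors.
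\end{abstract}

\maketitle

\section{Introduction}

Normed spectra, introduced by Bachmann and Hoyois \cite{BHo}, are motivic ring spectra which admit multiplication along finite \'etale maps. They play the role in motivic homotopy theory that Tambara functors play in equivariant algebra. In both settings an element cannot be killed or inverted without doing the same to its norms, so quotients and localizations can collapse unexpectedly. In this paper we show that no collapse occurs for the cofiber of $\tau$. We also identify the elements whose inversion causes a total collapse at the characteristic of the base.

We begin with the equivariant picture. Chan and Spitz \cite{CS} call an element of a Tambara functor a \emph{kilpotent} if inverting it yields zero. They show that kilpotents need not be nilpotent, but that kilpotence can be tested at the underlying level. In particular, a Tambara functor vanishes as soon as its underlying ring does. Their method is to control the ideal generated by $x$ through the \emph{multiplicative translates} of $x$, which are the norms of its restrictions. For example, there are only finitely many translates, and this forces a nilpotent element to generate a nilpotent ideal \cite[Theorem 4.6]{CS}.

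The same notion was considered for normed spectra by Bachmann and Hahn, under the name normed nilpotence \cite[Definition 1.7]{BHa}. We say that $x\in\pi_{**}E$ is \emph{kilpotent} if every normed $E$-algebra in which $x$ is invertible is zero. Over $\CC$, the evident candidate for an underlying level is Betti realization, which on $p$-complete cellular spectra amounts to inverting the class $\tau\in\pi_{0,-1}\one^\wedge_p$. Bachmann and Hahn singled out the following problem as a key step toward understanding kilpotence.

\begin{question}[{\cite[Question 1.13]{BHa}}]
If $\tau^j=0$ in a normed spectrum $R$ for some $j$, must $R$ be zero?
\end{question}

A positive answer would say that normed spectra behave like Tambara functors. Our first result shows that they do not. Write $C\tau^j=\one^\wedge_p/\tau^j$.

\begin{lettertheorem}[Corollary \ref{cor: Ctau}]\label{thm A}
For every prime $p$ and every $j\geq1$, the spectrum $C\tau^j\in\SH(\CC)$ has a unique structure of normed $\one^\wedge_p$-algebra. These form a tower $\cdots\to C\tau^2\to C\tau$ of normed spectra.
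\end{lettertheorem}

The $E_\infty$-structure on $C\tau$ was constructed by Gheorghe \cite{Ghe} and is the basis for the algebraic description of $C\tau$-modules in \cite{GWX}. It can be explained by a $t$-structure: $C\tau$ is a truncation of the sphere with respect to Chow degree, and smash products preserve Chow connectivity \cite{Pst,BKWX}. That explanation does not extend to norms. The \'etale classifying space of $(\ZZ/p)^r$ has cells of Chow degree $-r$, so extended powers lower Chow connectivity by arbitrarily large amounts. Nor can one expect $E_\infty$-structures modulo $\tau$ to be normed in general: $K(n)/\tau$ is $E_\infty$ but not normed \cite[Example 1.5 and Theorem 1.3]{BHa}.

We compare the normed quotient by $x$ with the ordinary quotient by examining the multiplicative translates of $x$. In homotopy theory one must also account for the relations among the translates, and these are indexed by the partition complex. The loss of $r$ degrees caused by $(\ZZ/p)^r$ turns out to be compensated by the connectivity of its fixed points on that complex. The outcome is a general criterion for a quotient to be normed, Theorem \ref{thm: quotient}, which also gives the following.

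\begin{lettertheorem}[Corollaries \ref{cor: Milnor} and \ref{cor: question}]\label{thm B}
Over an algebraically closed field of characteristic different from $p$, the Milnor $K$-theory spectrum $H\FF_p/\tau$ has a unique structure of normed $H\FF_p$-algebra. Consequently, over any scheme with a point of characteristic different from $p$, there is a nonzero normed $H\FF_p$-algebra $R$ with $\pi_{0,-j}R=0$ for all $j>0$.
\end{lettertheorem}

Finally, we turn to $p$-local normed spectra in characteristic $p$. The main theorem of Bachmann and Hahn, modeled on the solution of May's nilpotence conjecture \cite{MNN}, says that over a noetherian base of finite dimension a normed spectrum $E$ with $E\wedge H\ZZ=0$ also has $E\wedge\MGL=0$, once the residue characteristics are inverted \cite[Theorem 1.2]{BHa}. It gives no information at the characteristic. There the finiteness argument of Chan and Spitz has a direct analogue, because the relevant classes have only finitely many nonzero translates.

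\begin{lettertheorem}[Theorem \ref{thm: char p} and Corollary \ref{cor: kil}]\label{thm C}
Let $E$ be a $p$-local normed spectrum over a quasi-compact, quasi-separated $\FF_p$-scheme. For $x\in\pi_{2b,b}E$ the following are equivalent:
\begin{enumerate}
\item $x$ is nilpotent;
\item the image of $x$ in $\pi_{**}(\MGL\wedge E)$ is nilpotent;
\item $x$ is kilpotent.
\end{enumerate}
In particular, $E=0$ if and only if $\MGL\wedge E=0$. An element of arbitrary bidegree is kilpotent if and only if its image in $\MGL\wedge E$ is.
\end{lettertheorem}

Motivic cohomology cannot replace $\MGL$ here (Example \ref{ex: KGL}). Thus, at the characteristic, Theorem \ref{thm C} supplies the detection result sought in \cite[Question 1.8]{BHa}, with a necessarily different detecting spectrum.

Several of our tools come from other work. Building a quotient by attaching cells in a filtered category is the approach of Burklund \cite{Bur} in the $E_n$ setting. Lemma \ref{lem: partitions} is a weak form of results of Arone--Dwyer--Lesh \cite{ADL} and Arone--Brantner \cite{AB}, proved by the complementation method of Bj\"orner--Walker \cite{BW}. The degeneration of extended powers at the characteristic is the theme of work of Bachmann \cite{Bac}, who shows for instance that $\one/p$ is an $E_\infty$-ring there. We claim no originality for the idea behind Lemmas \ref{lem: affine} and \ref{lem: polynomial}.

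\subsection{Outline}
Section \ref{sec: background} recalls normed spectra and extended powers. Section \ref{sec: translates} contains the connectivity estimate for multiplicative translates and their relations. Theorems \ref{thm A} and \ref{thm B} are proved in Section \ref{sec: quotients}, and Theorem \ref{thm C} in Section \ref{sec: kil}.

\subsection{Conventions}
We fix a prime $p$. The unit of $\SH(S)$ is $\one$, and $T^i=S^{2i,i}$ for $i\in\ZZ$. The \emph{Chow degree} of $S^{a,b}$, or of a class in $\pi_{a,b}$, is $a-2b$. ``Normed'' means normed with respect to smooth schemes, as in \cite{BHa}.

\section{Background}\label{sec: background}

This section collects the properties of norms that we use. We first discuss normed spectra, then free normed spectra, and finally gradings.

\subsection{Normed spectra}
A finite \'etale map $f\colon Y\to X$ induces a symmetric monoidal functor $f_\otimes\colon\SH(Y)\to\SH(X)$. It preserves sifted colimits and is compatible with composition and base change. It is given by Weil restriction on smooth quasi-projective schemes, and it takes the Thom spectrum $S^V$ of a vector bundle to $S^{f_*V}$.

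A \emph{normed spectrum} over $S$ is an object $E\in\SH(S)$ with coherent multiplications $f_\otimes E_Y\to E_X$ for all finite \'etale maps of smooth $S$-schemes. We use the following facts from \cite{BHo}.

\begin{enumerate}
\item[(N1)] Normed spectra form a presentable $\infty$-category. The forgetful functor to $\SH(S)$ is conservative and preserves limits and sifted colimits. The forgetful functor to $E_\infty$-rings preserves all colimits. Normed spectra are preserved by arbitrary pushforward and by pro-smooth pullback \cite[Proposition 7.6]{BHo}.
\item[(N2)] The $p$-completion of a normed spectrum is normed. If $x\in\pi_{a,b}E$, and every norm $f_\otimes S^{a,b}\to E_X$ of $x$ induces an equivalence $f_\otimes S^{a,b}\wedge E_X[1/x]\to E_X[1/x]$, then $E[1/x]$ is a normed $E$-algebra \cite[Propositions 12.14 and 12.6]{BHo}.
\item[(N3)] The spectra $H\FF_p$, $\KGL$ and $\MGL$ are normed \cite[\S\S14--16]{BHo}.
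\end{enumerate}

\subsection{Extended powers}
For the rest of this section, $k$ is an algebraically closed or finite field. For a presheaf of spaces $\mathcal X$ on smooth $k$-schemes, let $\SH(\mathcal X)$ be the limit of the categories $\SH(X)$ over all $X\to\mathcal X$. The pullback $\SH(k)\to\SH(\mathcal X)$ has a left adjoint $\pi_\#$, called the \emph{motivic colimit} \cite{BEH}.

Write $BG$ for the stack of \'etale $G$-torsors, so that $B\Sigma_n$ classifies finite \'etale covers $f$ of degree $n$. For $A\in\SH(k)$, the norms $f_\otimes A$ assemble to an object $N^nA\in\SH(B\Sigma_n)$. A finite $\Sigma_n$-set $J$ determines a finite \'etale cover of $B\Sigma_n$, whose suspension spectrum we denote by $\langle J\rangle$. Set
\[
D_JA=\pi_\#\bigl(\langle J\rangle\wedge N^nA\bigr).
\]
This is the motivic colimit of $N^nA$ over the stack $[J/\Sigma_n]$. It is functorial for pointed maps $J_+\to J'_+$. We abbreviate $D_{\Sigma_n/G}$ to $D_G$, and $D_{\Sigma_n}$ to $D_n$.

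The free normed spectrum on $A$ is the motivic colimit of $f_\otimes A$ over the stack of all finite \'etale covers \cite[\S16.4]{BHo}, \cite{BEH}. That is,
\[
\NSym(A)=\bigoplus_{n\geq0}D_nA,
\]
and multiplication adds the indices $n$. The formation of motivic colimits is compatible with norms \cite[Proposition 16.17]{BHo}, \cite[\S3]{BEH}, so it intertwines the free-algebra monads on presheaves and on spectra. This gives the usual description of the iterates.

\begin{enumerate}
\item[(N4)] The spectrum $\NSym^{s+1}(A)$ is the motivic colimit of $f_\otimes A$ over the stack of towers
\[
Y_s\to Y_{s-1}\to\cdots\to Y_0\to X
\]
of finite \'etale maps, where $f$ is the composite. The multiplication maps of the monad are induced by omitting some $Y_i$ with $i<s$, and its unit maps by repeating a term.
\end{enumerate}

\begin{definition}
Let $E$ be a normed spectrum and $x\colon A\to E$ a map. The \emph{multiplicative translates} of $x$ are the composites $D_GA\to\NSym(A)\to E$, for $n\geq1$ and $G\leq\Sigma_n$.
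\end{definition}

After localizing at $p$, only $p$-subgroups matter.

\begin{lemma}\label{lem: Sylow}
Let $g\colon Y\to X$ be a finite \'etale map of $k$-schemes, of constant degree $m$ prime to $p$. The Euler characteristic $\one\to g_\#\one\to\one$ is a $p$-local equivalence. In particular, if $P\leq\Sigma_n$ is a Sylow $p$-subgroup, then $\langle\Sigma_n/P\rangle\to\one$ is $p$-locally split in $\SH(B\Sigma_n)$.
\end{lemma}
\begin{proof}
The first map is the Becker--Gottlieb transfer of the dualizable coalgebra $g_\#\one$. It is defined in any symmetric monoidal category and is compatible with base change, so the second claim follows from the first.

Zariski locally, $g$ is pulled back from $\mathrm{GL}_m/\Sigma_m$, so we may assume that $X$ is smooth over $k$. Equivalences can then be checked at the points of $X$ \cite[Appendix B]{BHo}. Over a residue field $K$, Morel's theorem \cite{Mor} identifies the Euler characteristic with an element of $\mathrm{GW}(K)$. Its rank is $m$, as one sees after splitting $g$. Since $K$ is not formally real, elements of rank zero are nilpotent, so this element is a unit in $\mathrm{GW}(K)_{(p)}$.
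\end{proof}

\subsection{Gradings and cells}
We use $\NN$-graded normed spectra \cite[\S13]{BHo}. A graded spectrum over $X$ is an object of $\SH(X\times\NN)$. Its norm along $f\colon Y\to X$ is formed over the Weil restriction of $Y\times\NN$ and then pushed forward to $X\times\NN$ by adding the weights along the fibers of $f$. We write $A_n$ for the part of $A$ in weight $n$, and $W(n)$ for a spectrum $W$ placed in weight $n$.

The statements about colimits in (N1), the formula for $\NSym$, and (N4) hold in the graded setting. In particular, $\NSym(W(n))$ has $D_iW$ in weight $in$. The functor $\bigoplus$ which forgets the grading preserves colimits of normed spectra and free normed spectra.

Let $\one[t]=\Sigma^\infty_+\NN$ be the graded normed spectrum with a copy of $\one$ in each weight. For a normed spectrum $R$, put $R[t]=R\wedge\one[t]$. Projection to weight zero is a map of graded normed $R$-algebras $R[t]\to R$, with $t\mapsto0$. The map $\NN\to*$ gives a map of ungraded normed $R$-algebras $R[t]\to R$, with $t\mapsto1$. As modules, the two targets are the cofibers of $t$ and of $t-1$. Hence, for a graded normed $R[t]$-algebra $B$, the two base changes are
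\begin{equation}\label{eq: fibers}
B/t\qquad\text{and}\qquad B|_{t=1}\simeq\colim\bigl(B_0\xrightarrow{t}B_1\xrightarrow{t}\cdots\bigr).
\end{equation}

Given a graded normed spectrum $A$ and a map $w\colon W\to A_n$, we \emph{cone off} $w$ by forming the pushout
\[
A\mm w=A\otimes_{\NSym(W(n))}\one.
\]
The same construction makes sense without gradings. Extending a map $A\to E$ over $A\mm w$ amounts to choosing a nullhomotopy of the image of $w$ in $E$.

\begin{lemma}\label{lem: cell}
If $n\geq1$, then $A\to A\mm w$ is an equivalence in weights less than $n$, and $(A\mm w)_n$ is the cofiber of $A_0\wedge W\to A_n$.
\end{lemma}
\begin{proof}
Let $F=\NSym(W(n))$, and let $I$ be the fiber of $F\to\one$. The multiplication map $F\wedge W(n)\to I$ is an equivalence in weights at most $n$. All weights are nonnegative, so this remains true after applying $A\otimes_F-$. Finally, $A\otimes_FI$ is the fiber of $A\to A\mm w$.
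\end{proof}

\section{Multiplicative Translates and Partitions}\label{sec: translates}

Throughout this section, $k$ is algebraically closed of characteristic different from $p$. We fix a sphere $M=S^c\wedge T^b$ of Chow degree $c\geq0$.

\begin{definition}
A spectrum $E\in\SH(k)$ is \emph{$e$-truncated} if $\pi_{**}E$ vanishes in Chow degrees greater than $e$.
\end{definition}

This condition involves only the bigraded homotopy groups over $k$. Our goal is to bound the cohomology, with truncated coefficients, of the cells needed to kill all products and translates of a class of degree $M$.

\subsection{Elementary abelian groups}

\begin{lemma}\label{lem: elementary}
Let $V\leq\Sigma_n$ be an elementary abelian $p$-group of rank $r$, and let $E$ be $e$-truncated. Then $[D_VM,\Sigma^qE]=0$ for $q<c-e-r$.
\end{lemma}
\begin{proof}
It suffices to build $D_VM$, by colimits and extensions, from spheres of Chow degree at least $c-r$.

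We have $N^nM=N^n(S^c)\wedge N^n(T^b)$. Norms preserve geometric realizations, so $N^n(S^c)$ is the realization of the spectra attached to the pointed simplicial $\Sigma_n$-set $(\Delta^c/\partial\Delta^c)^{\wedge n}$. This simplicial set is trivial below dimension $c$. Its skeletal filtration exhibits $D_VM$ as a finite extension of spectra $\Sigma^jD_{V'}(T^b)$ with $j\geq c$ and $V'\leq V$.

Write $V'\cong\mu_p^{\,r'}$. Then $D_{V'}(T^b)$ is the Thom spectrum of $b\rho$ over $BV'$, where $\rho$ is the bundle attached to the permutation representation. By the geometric model of $BV'$ \cite[\S4.2]{MV}, it is the colimit over $N$ of the corresponding Thom spectra over
\[
\bigl((\Aff^N\setminus0)/\mu_p\bigr)^{r'}.
\]
Stratify each factor by the position of the last nonzero coordinate. The strata of the product have the form $\Aff^i\times\Gm^{r'}$. On each stratum, $\rho$ and the normal bundle are sums of line bundles, hence trivial. By purity, the Thom spectrum is a finite extension of spectra $T^m\wedge\Sigma^\infty_+\Gm^{r'}$. These are sums of spheres of Chow degree at least $-r'\geq-r$.
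\end{proof}

\subsection{The partition complex}
For a finite set $I$ with at least two elements, let $\cP(I)$ be the poset of partitions of $I$ under refinement. Its least element $\hat0$ is the discrete partition, and its greatest element $\hat1$ has one block. Put $\Pi(I)=\cP(I)\setminus\{\hat0,\hat1\}$. Identifying posets with their nerves, define the pointed simplicial set
\[
K(I)=\bigl(\cP(I)\setminus\{\hat1\}\bigr)\big/\Pi(I).
\]
This is the unreduced suspension of $\Pi(I)$, and it is $S^0$ when $\Pi(I)$ is empty. Its $s$-simplices other than the base point are the chains
\begin{equation}\label{eq: chains}
\hat0=\lambda_0\leq\lambda_1\leq\cdots\leq\lambda_s<\hat1.
\end{equation}
We write $K(n)$ for $K(\{1,\dots,n\})$; Morava $K$-theory will not appear again.

\begin{lemma}\label{lem: partitions}
Let a $p$-group $H$ act faithfully on $I$. If $H$ is not elementary abelian, then $K(I)^H$ is acyclic. If $H$ is elementary abelian of rank $r$, then $\widetilde H_j(K(I)^H)=0$ for $j<r-1$.
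\end{lemma}
\begin{proof}
We induct on $|H|$. There is nothing to prove if $|H|\leq p$, so assume $|H|>p$. Then $|I|>p$. Choose a central subgroup $Z\leq H$ of order $p$. The partition $\lambda$ of $I$ into $Z$-orbits lies in $\Pi(I)^H$. The subposet
\[
\Lambda=\{\mu\in\Pi(I)^H:\mu\vee\lambda\neq\hat1\}
\]
is closed downward, and it is contractible by the inequalities $\mu\leq\mu\vee\lambda\geq\lambda$.

Suppose that $\mu\in\Pi(I)^H$ is not in $\Lambda$. Then $Z$ permutes the blocks of $\mu$ transitively, so there are exactly $p$ of them. It follows that $\mu$ is maximal in $\Pi(I)^H$. Choose a block $I_\mu$, and let $H_\mu$ be its stabilizer. Then $H=H_\mu\times Z$, the action of $H_\mu$ on $I_\mu$ is faithful, and $|I_\mu|\geq2$. An invariant refinement of $\mu$ is determined by its restriction to $I_\mu$, so the part of $\Pi(I)^H$ strictly below $\mu$ is $\Pi(I_\mu)^{H_\mu}$.

Thus $\Pi(I)^H$ is obtained from the contractible complex $\Lambda$ by attaching a cone on each $\Pi(I_\mu)^{H_\mu}$. Therefore
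\[
K(I)^H\simeq\bigvee_\mu\Sigma\,K(I_\mu)^{H_\mu}.
\]
The group $H_\mu$ is elementary abelian exactly when $H$ is, and then its rank is one less. The claim follows by induction.
\end{proof}

\subsection{Relations among translates}
Define graded normed spectra $A^{(n)}$ and spectra $W_n$ by
\[
A^{(1)}=\NSym(M(1)),\qquad W_n=A^{(n-1)}_n,\qquad A^{(n)}=A^{(n-1)}\mm\mathrm{id}_{W_n}\quad(n\geq2).
\]
By Lemma \ref{lem: cell}, the spectrum $A^{(n)}$ is $\one$ in weight $0$, is $M$ in weight $1$, and vanishes in weights $2,\dots,n$. For example, $W_2=D_2M$ records the quadratic translates. The later $W_n$ also record relations among translates of lower degree.

\begin{lemma}\label{lem: bar}
Let $n\geq2$, and let $J_s$ be the $\Sigma_n$-set of chains \eqref{eq: chains}, so that $K(n)_s=(J_s)_+$. Then $W_n$ is the realization of a simplicial spectrum which, in the homotopy category, is isomorphic to $[s]\mapsto D_{J_s}M$.
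\end{lemma}
\begin{proof}
Let $\Theta$ send a graded normed spectrum to its underlying graded spectrum in weights $1,\dots,n-1$. Its left adjoint is $\NSym$, and we let $L=\NSym\circ\,\Theta$ be the associated comonad.

The augmentation $|L^{\bullet+1}A|\to A$ is an equivalence when $A$ is free on a spectrum concentrated in weights $1,\dots,n-1$, because the simplicial object is then split. Both sides preserve sifted colimits in $A$. So the augmentation is an equivalence on the closure of these free objects under sifted colimits. This closure is stable under coproducts with such free objects. Computing pushouts by bar constructions, we see inductively that it contains $A^{(1)},\dots,A^{(n-1)}$.

Since $\Theta A^{(n-1)}=M(1)$, we conclude that $W_n$ is the realization of
\[
[s]\longmapsto\bigl(\NSym\,(\Theta\NSym)^s\,M(1)\bigr)_n.
\]
By (N4), this term is the motivic colimit of $f_\otimes M$ over a stack of towers $Y_s\to\cdots\to Y_0\to X$. The weight conditions say that all maps are surjective, that $f\colon Y_s\to X$ has degree $n$, and that the fibers of $Y_s\to Y_0$ have fewer than $n$ points. Such a tower is a cover of degree $n$ together with a chain \eqref{eq: chains} of partitions of its fibers, where $\lambda_i$ is given by $Y_s\to Y_{s-i}$. So the stack is $[J_s/\Sigma_n]$.

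By (N4) again, the degeneracies repeat a partition, and all faces but one omit some $\lambda_i$ with $i\geq1$. The remaining face is induced by the structure map $\Theta\NSym M(1)\to M(1)$, which for weight reasons is the projection to weight one. It therefore projects to the summand where $\lambda_1=\hat0$. These are the simplicial operators of $K(n)$.
\end{proof}

The next estimate is the technical heart of the paper. The bound does not depend on $n$.

\begin{proposition}\label{prop: estimate}
Let $E$ be $p$-local and $e$-truncated. Then $[W_n,\Sigma^qE]=0$ for all $n\geq2$ and $q<c-e-1$.
\end{proposition}
\begin{proof}
The groups $\cM^q(J)=[D_JM,\Sigma^qE]$ form a coefficient system for $\Sigma_n$. By Lemma \ref{lem: bar}, there is a spectral sequence starting from reduced Bredon cohomology,
\[
E_2^{s,q}=\widetilde H^s_{\Sigma_n}(K(n);\cM^q)\Longrightarrow[W_n,\Sigma^{s+q}E].
\]
It converges because $K(n)$ is finite-dimensional. We show that $E_2^{s,q}=0$ for $s+q<c-e-1$.

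Let $P$ be a Sylow $p$-subgroup. By Lemma \ref{lem: Sylow}, the coefficient system $\cM^q$ is a retract of $\cM^q(\Sigma_n/P\times-)$. So $E_2^{s,q}$ is a retract of the $P$-equivariant Bredon cohomology of $K=K(n)$ with coefficients $P/H\mapsto[D_HM,\Sigma^qE]$.

Filter $K$ by $P$-isotropy. For $H\leq P$, let $K^{>H}$ be the union of the fixed complexes $K^{H'}$ with $H<H'\leq P$, together with the base point. The Bredon cochain complex then has a finite filtration whose subquotients, one for each conjugacy class of $H$, are
\begin{equation}\label{eq: strata}
\Hom_{\ZZ[N_P(H)/H]}\bigl(\widetilde C_*(K^H/K^{>H}),\,[D_HM,\Sigma^qE]\bigr).
\end{equation}
Here $\widetilde C_*(K^H/K^{>H})$ is a bounded complex of free $\ZZ[N_P(H)/H]$-modules. Any intersection of the complexes $K^{H'}$ making up $K^{>H}$ is again of this form, so Lemma \ref{lem: partitions} and Mayer--Vietoris apply to $K^{>H}$.

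If $H$ is not elementary abelian, then neither is any larger subgroup. In this case $K^H/K^{>H}$ is acyclic, and so is \eqref{eq: strata}.

If $H$ is elementary abelian of rank $r$, then $K^H/K^{>H}$ has no reduced homology below degree $r-1$. So \eqref{eq: strata} has no cohomology in degrees $s<r-1$. By Lemma \ref{lem: elementary}, it is zero for $q<c-e-r$. It can therefore contribute only when
\[
s+q\geq(r-1)+(c-e-r)=c-e-1.\qedhere
\]
\end{proof}

\section{Normed Quotients}\label{sec: quotients}

We can now give a criterion for an ordinary quotient to be a normed quotient.

\begin{theorem}\label{thm: quotient}
Let $k$ be algebraically closed of characteristic different from $p$, and let $R$ be a $p$-local normed spectrum over $k$. Let $x\in\pi_{a,b}R$ have Chow degree $d\geq0$, and suppose that $R/x$ is $(d-2)$-truncated. Then:
\begin{enumerate}
\item the space of normed $R$-algebra structures on the unital $R$-module $R\to R/x$ is contractible;
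\item with this structure, $R/x$ is initial among $(d-2)$-truncated normed $R$-algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $C=R/x$, and apply Section \ref{sec: translates} to $M=S^{a+1,b}$, which has Chow degree $c=d+1$. For every $p$-local, $(d-2)$-truncated spectrum $E$, Proposition \ref{prop: estimate} gives
\begin{equation}\label{eq: vanishing}
[W_n,\Sigma^qE]=0\qquad\text{for } n\geq2 \text{ and } q\leq1.
\end{equation}

We construct graded normed $R[t]$-algebras $B^{(1)}\to B^{(2)}\to\cdots$ such that $B^{(n)}_0\xrightarrow{t}B^{(n)}_1$ is the unit $R\to C$, together with equivalences of graded normed $R$-algebras
\[
B^{(n)}/t\simeq R\wedge A^{(n)}.
\]
Start with $B^{(1)}=R[t]\mm tx$, where $tx\colon S^{a,b}\to R[t]_1$. Lemma \ref{lem: cell} identifies its first two weights. Modulo $t$, we have coned off the map from $S^{a,b}$ to the zero object, which produces $R\wedge\NSym(M(1))$.

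Suppose that $B^{(n-1)}$ has been constructed, for some $n\geq2$. Since $A^{(n-1)}$ vanishes in weights $2,\dots,n-1$, multiplication by $t$ identifies $B^{(n-1)}_{n-1}$ with $C$. We thus have a cofiber sequence
\[
C\xrightarrow{\ t\ }B^{(n-1)}_n\longrightarrow R\wedge W_n.
\]
The obstruction to lifting the unit map $W_n\to R\wedge W_n$ lies in $[W_n,\Sigma C]$, which is zero by \eqref{eq: vanishing}. Choose a lift $w_n$, and set $B^{(n)}=B^{(n-1)}\mm w_n$. This does not change weights $0$ and $1$. Coning off commutes with base change, so $B^{(n)}/t\simeq R\wedge A^{(n)}$, as required.

Let $B=\colim_nB^{(n)}$. Then $B/t$ vanishes in weights at least $2$. So $t\colon B_i\to B_{i+1}$ is an equivalence for all $i\geq1$, and \eqref{eq: fibers} shows that $B|_{t=1}$ is a normed $R$-algebra with underlying unital module $R\to C$. From now on we give $C$ this structure.

Forgetting the grading and setting $t=1$ preserve colimits and free objects. Hence $C$ is obtained from $R$ by coning off $x$, and then maps from $W_2,W_3,\dots$ in turn. Let $E$ be a $(d-2)$-truncated normed $R$-algebra; it is automatically $p$-local. The spaces $\mathrm{Map}(W_n,E)$ are contractible by \eqref{eq: vanishing}. So is $\mathrm{Map}(S^{a,b},E)$, by truncatedness. At each stage there is therefore a contractible space of nullhomotopies, and the space of normed $R$-algebra maps $C\to E$ is contractible. This proves (2).

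For (1), let $C'$ be any normed $R$-algebra structure on $R\to R/x$. By (2), there is a contractible space of normed maps $C\to C'$. The space of unital $R$-module endomorphisms of $R/x$ is the space of nullhomotopies of $x$ in $R/x$, which is also contractible. So there is a contractible space of normed maps $C\to C'$ lying over the identity of $R/x$, and these maps are equivalences.
\end{proof}

\begin{corollary}\label{cor: Ctau}
Over $\CC$, each $C\tau^j$ has a unique structure of normed $\one^\wedge_p$-algebra, and there are unique maps of normed $\one^\wedge_p$-algebras $C\tau^{j+1}\to C\tau^j$.
\end{corollary}
\begin{proof}
The spectrum $\one^\wedge_p$ is normed by (N2). By \cite{Ghe,GWX},
\[
\pi_{a,b}C\tau\cong\Ext^{2b-a,\,2b}_{BP_*BP}(BP_*,BP_*)^\wedge_p,
\]
so $C\tau$ is $0$-truncated. The spectrum $C\tau^j$ is an extension of the shifts $\Sigma^{0,-i}C\tau$ for $0\leq i<j$, so it is $(2j-2)$-truncated. Since $\tau^j$ has Chow degree $2j$, Theorem \ref{thm: quotient} applies. The maps come from part (2).
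\end{proof}

\begin{remark}
It follows that $E^\wedge_p/\tau^j\simeq E^\wedge_p\otimes_{\one^\wedge_p}C\tau^j$ is normed, functorially in the normed spectrum $E$ over $\CC$. This applies, for example, to $\MGL$ and $\KGL$.
\end{remark}

For algebraically closed $k$ of characteristic different from $p$, one has $\pi_{**}H\FF_p=\FF_p[\tau]$. The norm residue theorem identifies $H\FF_p/\tau$ with the spectrum representing the cohomology of the sheaves $K^M_*/p$ \cite{Voe}.

\begin{corollary}\label{cor: Milnor}
For such a field $k$, the spectrum $H\FF_p/\tau$ has a unique structure of normed $H\FF_p$-algebra. In particular, mod $p$ Milnor $K$-theory is normed over every extension field of $k$.
\end{corollary}
\begin{proof}
We have $\pi_{**}(H\FF_p/\tau)=\FF_p$, concentrated in bidegree $(0,0)$. Apply Theorem \ref{thm: quotient}, and then (N1).
\end{proof}

\begin{corollary}\label{cor: question}
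Let $S$ be a scheme with a point of characteristic different from $p$. There is a nonzero normed $H\FF_p$-algebra $R$ over $S$ whose bigraded homotopy is $\FF_p$ in bidegree $(0,0)$. In particular, every power of $\tau$ which is defined over $S$ vanishes in $R$.
\end{corollary}
\begin{proof}
Push $H\FF_p/\tau$ forward from a geometric point of characteristic different from $p$. This preserves normed algebras and bigraded homotopy groups.
\end{proof}

Over $\CC$, the Betti realization of $H\FF_p/\tau$ is zero, because $\tau$ realizes to a unit. The unit of $H\FF_p/\tau$ is thus an element which vanishes under Betti realization but is not kilpotent. So the criterion of \cite[Theorem C]{CS} has no motivic analogue with Betti realization as the underlying level.

\section{The Kilradical in Characteristic $p$}\label{sec: kil}

In this final section we prove Theorem \ref{thm C}. Until Theorem \ref{thm: char p}, the base field is $\FF_p$. The point is that torsors under $p$-groups are now classified by affine spaces.

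\begin{lemma}\label{lem: affine}
Let $P\leq\Sigma_n$ be a $p$-group. There is an affine space $X$ and a map $X\to BP$ such that:
\begin{enumerate}
\item every pullback of $X\to BP$ to a scheme is a Zariski locally trivial bundle whose fiber is an affine space;
\item the permutation bundle $\rho$ is trivial over $X$;
\item the $P$-torsor is trivial over a rational point $x_0\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $P\leq\mathrm{GL}_n(\FF_p)$ stabilizes a complete flag, so it lies in a conjugate $U$ of the group of upper unitriangular matrices. Take $X=U/P$, with $x_0$ the identity coset. The map $X\to BP$ is a $U$-torsor, which gives (1). The permutation representation extends to $U$, which gives (2), and (3) is clear.

Finally, $U$ has a central series $\{U_i\}$ with quotients $\mathbb G_a$. Each map $U/PU_{i+1}\to U/PU_i$ is a torsor under a quotient of $\mathbb G_a$ by a finite subgroup, and such a quotient is again $\mathbb G_a$. Torsors under $\mathbb G_a$ over affine schemes are trivial, so $X$ is an affine space.
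\end{proof}

\begin{lemma}\label{lem: polynomial}
Let $Z=T^i$, and let $z\colon Z\to\NSym(Z)$ be the generator. Then $z^n\colon Z^{\wedge n}\to D_nZ$ is a $p$-local equivalence for all $n$. Consequently there is a $p$-local cofiber sequence of $\NSym(Z)$-modules
\[
Z\wedge\NSym(Z)\xrightarrow{\ z\ }\NSym(Z)\longrightarrow\one.
\]
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Sigma_n$. By Lemma \ref{lem: affine}(1) and homotopy invariance, $D_PZ$ is the Thom spectrum of $i\rho$ over $X$. By (2) and (3), the map $Z^{\wedge n}\to D_PZ$ induced by $x_0$ is an equivalence. Lemma \ref{lem: Sylow} now shows that $z^n$ is $p$-locally a split epimorphism.

The $p$-local endomorphism ring of $Z^{\wedge n}$ is the local ring $\mathrm{GW}(\FF_p)_{(p)}$. So $(D_nZ)_{(p)}$ is either zero or all of $Z^{\wedge n}_{(p)}$. It is not zero: if $\beta\in\pi_{2,1}\KGL$ is the Bott element, then the normed map $\NSym(Z)\to\KGL$ classifying $\beta^i$ sends $z^n$ to the unit $\beta^{ni}$.
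\end{proof}

Call a spectrum \emph{pure} if it has a finite filtration with subquotients of the form $T^i$. Pure spectra are dualizable, and they are closed under duals and under smashing with $T^i$. The next proposition says that a class defined on the suspension of a pure spectrum has only finitely many nonzero symmetric translates. It resembles the finiteness used in \cite[Theorem 4.6]{CS}.

\begin{proposition}\label{prop: finite}
If $B$ is pure, then $D_n(\Sigma B)_{(p)}=0$ for all sufficiently large $n$.
\end{proposition}
\begin{proof}
We work $p$-locally. Choose cofiber sequences $Z_j\to B_j\to B_{j+1}$, where $B_0=B$, $B_m=0$, and each $Z_j$ is a power of $T$. Since $\NSym$ is a left adjoint, (N1) gives
\[
\NSym(B_{j+1})\simeq\NSym(B_j)\otimes_{\NSym(Z_j)}\one.
\]
By Lemma \ref{lem: polynomial}, this is the cofiber of a module map $Z_j\wedge\NSym(B_j)\to\NSym(B_j)$. Inductively, $\one=\NSym(B_m)$ is a finite extension of bigraded shifts of $\NSym(B)$, as an $\NSym(B)$-module. Therefore
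\[
\bigoplus_{n\geq0}D_n(\Sigma B)=\NSym(\Sigma B)\simeq\one\otimes_{\NSym(B)}\one
\]
is a finite extension of $p$-local spheres. It is thus compact in the $p$-local category, and only finitely many of its summands can be nonzero.
\end{proof}

\begin{theorem}\label{thm: char p}
Let $S$ be a quasi-compact, quasi-separated $\FF_p$-scheme, let $E$ be a $p$-local normed spectrum over $S$, and let $x\in\pi_{2b,b}E$. The following are equivalent:
\begin{enumerate}
\item $x$ is nilpotent;
\item the image of $x$ in $\pi_{**}(\MGL\wedge E)$ is nilpotent;
\item $x$ is kilpotent.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2) and (3).

Assume (2). Replacing $x$ by a power, we may assume that its image is zero. The spectrum $\MGL$ is a filtered colimit of Thom spectra $F$ of virtual bundles of rank zero over Grassmannians. By compactness, $x$ vanishes in $F\wedge E$ for one such $F$.

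Choose a Schubert decomposition whose open cell contains the base point. By purity, the cofiber $\overline F$ of the unit $\one\to F$ is pure, and it is defined over $\FF_p$. The class $x$ lifts to $\Sigma^{-1}\overline F\wedge E$. By duality, $x$ factors as
\[
T^b\xrightarrow{\ y\ }\Sigma B\longrightarrow E,\qquad B=T^b\wedge\overline F{}^{\vee},
\]
where the pure spectrum $B$ and the map $y$ are defined over $\FF_p$.

Let $g\colon S\to\Spec\FF_p$ be the structure map. Then $g_*E$ is a $p$-local normed spectrum with the same bigraded homotopy ring as $E$. The adjoint map $\Sigma B\to g_*E$ extends to a ring map $\NSym(\Sigma B)\to g_*E$ taking $y$ to $x$. The class $y^n$ lies in the summand $D_n(\Sigma B)$. By Proposition \ref{prop: finite}, we get $x^n=0$ for large $n$. This proves (1).

To see that (3) implies (1), it suffices to show that $E[1/x]$ is a normed $E$-algebra. We verify the condition in (N2). Let $f\colon Y'\to X'$ be a finite \'etale map of smooth $S$-schemes, which we may take to have constant degree $n$. Let
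\[
\varphi_f\colon f_\otimes T^b\wedge E[1/x]\longrightarrow E[1/x]
\]
be the map induced by the norm of $x$. Choose a Sylow $p$-subgroup $P\leq\Sigma_n$, and take $X$ as in Lemma \ref{lem: affine}.

Suppose first that $f$ is the tautological cover of $X\times S$. Then $f_\otimes T^b\simeq T^{nb}$, and by homotopy invariance $\varphi_f$ is determined by its restriction to $x_0$. There it is multiplication by $x^n$, so $\varphi_f$ is an equivalence.

In general, consider the cover $X''=X'\times_{B\Sigma_n}BP$ of $X'$, which has degree prime to $p$. Zariski locally, the map $X''\to BP$ lifts to $X$. So the cofiber of $\varphi_f$ vanishes on $X''$. This cofiber is $p$-local, so it vanishes on $X'$ by Lemma \ref{lem: Sylow} and the projection formula.
\end{proof}

\begin{corollary}\label{cor: kil}
In the situation of Theorem \ref{thm: char p}, $E=0$ if and only if $\MGL\wedge E=0$. An element $x\in\pi_{a,b}E$ of any bidegree is kilpotent if and only if its image in the normed spectrum $\MGL\wedge E$ is kilpotent.
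\end{corollary}
\begin{proof}
The first claim is the case $x=1$ of the theorem. For the second, kilpotence is preserved by maps of normed spectra. Conversely, suppose that the image of $x$ is kilpotent, and let $E'$ be a normed $E$-algebra in which $x$ is invertible. Then $\MGL\wedge E'=0$. Since $E'$ is $p$-local, the first claim gives $E'=0$.
\end{proof}

\begin{example}
Bachmann and Hoyois show that the Hopf map $\eta$ is kilpotent over fields of characteristic different from $2$ \cite[Example 12.11]{BHo}. The same holds in characteristic $2$. There $2\eta=0$, so a normed spectrum in which $\eta$ is invertible is $2$-local. It is also $\MGL$-acyclic, because $\eta$ vanishes in $\MGL$. Hence it is zero by Corollary \ref{cor: kil}.
\end{example}

We close by showing that motivic cohomology does not suffice. The example refines the $E_\infty$-structure on $\one/p$ from \cite[Example 1.4]{Bac}.

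\begin{example}\label{ex: KGL}
Over $\FF_p$, let $E=\KGL\mm p$. This normed spectrum has $p=0$, so it is $p$-local, and Lemma \ref{lem: polynomial} identifies it with $\KGL/p$. In particular, $\pi_{0,0}E=\FF_p$ and $E\neq0$.

The ring $\pi_{2*,*}(H\ZZ\wedge E)$ has characteristic $p$, and over it the additive formal group law is isomorphic to a multiplicative one with invertible parameter $\beta$. Comparing $p$-series gives $\beta^{p-1}=0$, so $H\ZZ\wedge E=0$. Thus $H\ZZ$ does not detect kilpotence at the characteristic, and the residue characteristics must indeed be inverted in \cite[Theorem 1.2]{BHa}.
\end{example}

\end{document}
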